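\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rems}{Remark}
\numberwithin{equation}{thm}

\newcommand{\Ai}{$\mathrm{A}_\infty$}
\newcommand{\CC}{CC^{\bullet}}
\newcommand{\CCu}{CC^{\bullet}_{\mathsf u}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\Ho}{Ho}

\begin{document}
\title{Strictly unital \Ai-algebras without split units}
\author{Claude}
\date{Autonomous unpublished manuscript}

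\begin{abstract}
Burke described the strictly unital \Ai-structures on a graded module $A$ over a commutative ring as Maurer-Cartan elements, assuming that the unit spans a free direct summand. We remove this assumption. Call $1\in A$ self-split if $a\mapsto 1\ot a$ is a split injection; every strict unit is self-split. For each self-split element we construct a curved dg-Lie algebra whose Maurer-Cartan elements are the strictly unital structures, and we show that curvature cannot be avoided. The gauge classes classify, up to isotopy, all structures for which $1$ is a unit up to homotopy. Hence an \Ai-algebra is isomorphic to a strictly unital one if and only if it has a self-split homotopy unit. We give corresponding criteria for morphisms, representations and \Ai-categories. We also prove a relative form of Positselski's Koszul duality for every strictly unital \Ai-algebra over every commutative ring.
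\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

An \Ai-algebra $A$ over a commutative ring $k$ can have a unit in two senses. A cycle $1$ is a homotopy unit if left and right multiplication by $1$ are homotopic to the identity. It is a strict unit if they equal the identity and every higher operation vanishes when an input is $1$. Homotopy units are preserved by isomorphisms of \Ai-algebras. Strict units are not, but they are the ones that can be removed from the bar construction, and so they are the ones used to build resolutions.

Over a field, Positselski showed that removing a strict unit turns the bar construction into a curved dg-coalgebra, whose coderived category is the derived category of $A$ \cite{Pos}. Burke extended the construction to any commutative ring $k$, for algebras with a \emph{split} unit, meaning that $k\to A$ has a linear retraction. His main theorem \cite[Theorem 4.7]{Bur} says that the strictly unital structures on such a pair $(A,1)$ are the Maurer-Cartan elements of a dg-Lie algebra $\CC(\ov A,A)$ of reduced cochains, where $\ov A=A/k1$. He left aside the extension of the duality theorem. The splitting is a real restriction. It fails for $k\to k/I$ with $I\neq0$, for $\bZ\to\mathbb Q$, and for the normalization of a singular curve.

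In this paper we work with no splitting, and we find the exact condition that replaces it. We call $1\in A_0$ \emph{self-split} if the map $A\to A\ot A$, $a\mapsto1\ot a$, is a split injection of graded modules. Every strict unit is self-split, so this condition excludes no strictly unital algebra. For a self-split element, Theorem \ref{main} makes $\CC(\ov A,A)$ a \emph{curved} dg-Lie algebra whose Maurer-Cartan elements are the strictly unital structures. It also gives a bijection
\[
\frac{\{\text{Maurer-Cartan elements}\}}{\text{gauge}}
\ \xrightarrow{\ \cong\ }\
\frac{\{\text{\Ai-structures with homotopy unit }1\}}{\text{isotopy}}.
\]
Thus the only obstruction to making a homotopy unit strict is a property of the underlying graded module. Examples \ref{ex-curv} and \ref{ex-koszul}, both finitely generated over $\bZ$, show that neither the curvature nor this obstruction can be removed.

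Morphisms behave in the same way. A unital morphism $A\to B$ of strictly unital algebras is homotopic to a strictly unital one if and only if some linear map $A_0\to B_0$ sends $1$ to $1$ (Theorem \ref{morphisms}). We obtain similar criteria for \Ai-categories and for representations. We deduce that strictly unital and nonunital infinitesimal deformations have the same equivalence classes, in every characteristic. Finally, Theorem \ref{koszul} extends Positselski's duality to all strictly unital algebras over all commutative rings, with homological algebra taken relative to $k$.

There is much earlier work on comparing units. The homotopy theories are known to agree over any ring: see Lyubashenko and Manzyuk \cite{LM}, Muro \cite{Mur}, Tanaka \cite{Tan}, and Canonaco, Ornaghi and Stellari \cite{COS}. These results allow the underlying module to change. For a fixed underlying module, strictification over a field goes back to Lef\`evre-Hasegawa \cite[Chapter 3]{LH} and Seidel \cite[Lemma 2.1]{Sei}. It is pointed out in \cite{COS} that their statements need an extra hypothesis even over a field. Over a ring, the comparisons of strictly unital and unital functors in \cite{COS,Tan} and in Joyce's recent book \cite[\S4.6]{Joy} assume split units. Deformation complexes for strictly unital structures in characteristic zero are used in \cite{CPRW}, and the curved bar construction of a connective algebra with split unit is applied to resolutions in \cite{BCLP}.

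Our proof of strictification has two steps. The first makes $1$ a unit for the binary product. Here a splitting is normally used, and Lemma \ref{first-step} shows how to do without it. The second step corrects the higher operations. It is the induction of \cite{LH,Sei}; see also \cite[Theorem 4.4]{Laz}, and \cite{LOT} for a version over a ring. We claim no novelty for this step, but we prove it in Section \ref{sect-norm}, because we need it with signs, for arbitrary modules, and compatibly with base change. As in \cite{Bur}, the Koszul complex on one element serves as a running example.

\section{Notation and conventions}

\begin{enumerate}
\item The ring $k$ is any commutative ring; we do not assume $1/2\in k$. Modules, maps and tensor products are over $k$. Modules are $\bZ$-graded, with no boundedness or flatness assumptions, and differentials have degree $-1$.

\item We set $(\Pi A)_n=A_{n-1}$ and write $s\colon A\to\Pi A$, $a\mapsto[a]$, for the canonical map of degree $1$. We use the Koszul sign rule, so
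$(f\ot g)(f'\ot g')=(-1)^{|g||f'|}ff'\ot gg'$. An element of a module $M$ is identified with a map $k\to M$.

\item The tensor coalgebra $T_A=\bigoplus_{n\geq0}(\Pi A)^{\ot n}$ has deconcatenation $\Delta$, counit $\eps$, coaugmentation $\eta$, and projection $\pi\colon T_A\to\Pi A$. When a tensor product of maps is said to take values in $T_A$, the outputs are concatenated.

\item The \emph{cochains} are $\CCu(A,B)=\Hom(T_A,\Pi B)$. The restriction $x^n$ of a cochain $x$ to $(\Pi A)^{\ot n}$ is its component of \emph{tensor degree} $n$. The cochains with $x^0=0$ form $\CC(A,B)$.

\item A \emph{double cochain} is a map $\phi\colon T_A\ot T_A\to\Pi B$. For $0\leq j\leq m$, its restriction to $(\Pi A)^{\ot j}\ot(\Pi A)^{\ot m-j}=(\Pi A)^{\ot m}$ is written $\phi^m_j$ and has tensor degree $m$.

\item A \emph{pointed module} $(A,1)$ is a graded module with any element $1\in A_0$. We set $\ov A=A/k1$ and $e=[1]\colon k\to\Pi A$, a map of degree $1$.

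\item For $a\in k$, the Koszul complex $K(a)$ is the dg-algebra $k\oplus k\tau$ with $|\tau|=1$, $\tau^2=0$ and $\delta\tau=a$.
\end{enumerate}

\section{Nonunital \Ai-algebras}\label{sect-nonunital}

In this section we fix notation for standard material. For $f,g\in\CC(A,B)_0$, the capital letters $F,G$ denote the coalgebra morphisms $T_A\to T_B$ with $\pi F=f$ and $\pi G=g$. For a cochain $x$ and a double cochain $\phi$, define maps to $T_B$ by
\[
\wh x=(F\ot x\ot G)(\Delta\ot1)\Delta,\qquad
\wh\phi=(F\ot\phi\ot G)(\Delta\ot\Delta).
\]
The first is an $(F,G)$-coderivation, and the second is a double coderivation in the sense of \cite{LM}. If $A=B$ and no $f,g$ are named, we take $f=g=\pi$. Then $x\circ y=x\wh y$ is the Gerstenhaber product, and $x\mapsto\wh x$ takes its commutator $[-,-]$ to the commutator of coderivations.

For $\nu\in\CC(A,A)_{-1}$ we write $d=\wh\nu$ and $d_\ot=d\ot1+1\ot d$. Given such elements $\nu_A,\nu_B$ and any $f,g\in\CC(A,B)_0$, define $D=D_{f,g}$ by
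\[
Dx=\nu_B\wh x-(-1)^{|x|}xd_A,\qquad
D\phi=\nu_B\wh\phi-(-1)^{|\phi|}\phi\, d_\ot .
\]

\begin{defn}\label{defn-basic}
Let $A$ and $B$ be graded modules.
\begin{enumerate}
\item An \emph{\Ai-structure} on $A$ is an element $\nu\in\CC(A,A)_{-1}$ with $\nu\circ\nu=0$. A dg-algebra has the structure $\nu^1[a]=-[\delta a]$, $\nu^2([a]\ot[b])=(-1)^{|a|}[ab]$.
\item A \emph{morphism} of \Ai-algebras is an element $f\in\CC(A,B)_0$ with $\nu_BF=fd_A$. It is an isomorphism exactly when $f^1$ is bijective.
\item An \emph{isotopy} is an element $f\in\CC(A,A)_0$ with $f^1=1$. Isotopies form a group $\Gamma$, which acts on \Ai-structures by $f\cdot\nu=fdF^{-1}$.
\item A \emph{homotopy} between morphisms $f$ and $g$ is an element $h\in\CC(A,B)_1$ with $f-g=D_{f,g}h$.
\end{enumerate}
\end{defn}

If $f$ and $g$ are morphisms, then $D$ is a differential on cochains. We write $\partial$ for the differential induced by $\nu_A^1$ and $\nu_B^1$ on maps between tensor powers of $\Pi A$ and $\Pi B$. It is a derivation for composition and tensor product, and $\partial\nu^2=0$. If $x$ vanishes in tensor degrees $<n$, then $(Dx)^n=\partial x^n$ and
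\begin{equation}\label{eq-low}
(Dx)^{n+1}=\partial x^{n+1}+\nu_B^2(f^1\ot x^n+x^n\ot g^1)-(-1)^{|x|}x^n\circ\nu_A^2 .
\end{equation}

\begin{lem}\label{move}
Let $A$ and $B$ be \Ai-algebras.
\begin{enumerate}
\item Let $c\in\CC(A,A)_0$ vanish in tensor degrees $<n$, where $n\geq2$. Then $(\pi+c)\cdot\nu=\nu-Dc$ in tensor degrees $\leq n$. If $\partial c^n=0$, this also holds in tensor degree $n+1$.
\item Let $f\colon A\to B$ be a morphism and $h\in\CC(A,B)_1$. There is a unique $g\in\CC(A,B)_0$ with $f-g=D_{f,g}h$, and $g$ is a morphism.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\nu'=(\pi+c)\cdot\nu$. In the equation saying that $\pi+c$ is a morphism from $\nu$ to $\nu'$, terms with two copies of $c$ have tensor degree at least $2n>n+1$. So $\nu'+\nu'\circ c=\nu+c\circ\nu$ in tensor degrees $\leq n+1$. There $\nu'\circ c$ involves only $(\nu')^1=\nu^1$ and, in tensor degree $n+1$, the component $(\nu')^2=\nu^2-\partial c^2$. The latter equals $\nu^2$ if $\partial c^n=0$.

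(2) Since $h^0=0$, the equation determines $g^n$ from the lower components of $g$. Put $Z=F-G-d_B\wh h-\wh hd_A$ and $O=d_BG-Gd_A$. Then $\pi Z=0$ and
\[
\Delta Z=(F\ot Z+Z\ot G+\wh h\ot O)\Delta .
\]
Suppose $Z$ and $O$ vanish in tensor degrees $<n$. Then the values of $Z$ in tensor degree $n$ are primitive, and hence zero. So $G=F-d_B\wh h-\wh hd_A$ in tensor degrees $\leq n$, and $O$ vanishes there too. By induction $O=0$.
\end{proof}

\section{Normalization of cochains}\label{sect-norm}

In this section we show how to correct the higher components of a structure or a morphism once the lowest components respect the unit. Throughout, $A$ and $B$ are arbitrary pointed modules. Define maps $T_A\ot T_A\to T_A$ by
\[
E=1\ot e\ot1,\qquad \chi=\eps\ot1-1\ot\eps .
\]
The components of $E$ are the maps $e_j=1^{\ot j}\ot e\ot1^{\ot m-j}$ on $(\Pi A)^{\ot m}$, so that $(xE)^m_j=x^{m+1}e_j$. They satisfy $e_ie_j=-e_je_{i-1}$ for $j<i$. If $\nu^1e=0$, then $\partial e_j=0$.

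\begin{defn}
A cochain $x$ is \emph{reduced} if $xE=0$. By right exactness of the tensor product, the reduced cochains form $\CCu(\ov A,B)$. The \emph{defects} of $\nu\in\CC(A,A)_{-1}$ and $f\in\CC(A,B)_0$ are the double cochains
\[
\alpha_\nu=\nu E-\pi\chi,\qquad \beta_f=fE-e(\eps\ot\eps).
\]
\begin{enumerate}
\item We call $\nu$, or $f$, \emph{strictly unital} if its defect is zero.
\item We call $1$ a \emph{binary unit} for $\nu$ if $\alpha_\nu$ vanishes in tensor degrees $\leq1$. This means $\nu^1e=0$, $\nu^2e_0=1$ and $\nu^2e_1=-1$.
\item We call $1$ a \emph{homotopy unit} for an \Ai-structure $\nu$ if $\nu^1e=0$ and there are maps $h_L,h_R\colon\Pi A\to\Pi A$ of degree $1$ with
\[
\nu^2e_0=1+\partial h_L,\qquad \nu^2e_1=-1+\partial h_R .
\]
\item A morphism $f$ is \emph{unital} if $f^1e-e$ is a boundary.
\end{enumerate}
\end{defn}

Condition (1) is the usual one, as in \cite[\S4]{Bur}. Algebras satisfying (2) are called weakly unital in \cite{LOT}, and those satisfying (3) are called unital in \cite{LM,COS,Tan}.

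\begin{lem}\label{defects}
Let $\nu\in\CC(A,A)_{-1}$ and $f\in\CC(A,B)_0$. Form $\wh\beta_f$ and $D\beta_f$ using the pair $(f,f)$.
\begin{enumerate}
\item $dE+Ed_\ot=\chi+\wh\alpha_\nu$ and $FE=E(F\ot F)+\wh\beta_f$.
\item $(\nu\circ\nu)E=D\alpha_\nu$.
\item If $f$ is a morphism between strictly unital \Ai-algebras, then $D\beta_f=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In $FE$, the inserted $e$ enters exactly one copy of $f$. So $FE=\wh{fE}$, which is the second identity of (1). In $\wh xE$, it enters $x$, or a copy of $g$, or a copy of $f$. This gives
\begin{equation}\label{eq-xE}
\wh xE\equiv\wh{xE}+(-1)^{|x|}E(\wh x\ot G+F\ot\wh x),
\end{equation}
where we have omitted the terms in which $\beta_f$ or $\beta_g$ stands beside $x$. Take $x=\nu$ and $f=g=\pi$, so that nothing is omitted. The map $\wh{\eps\ot\pi}$ concatenates two words unless the second is empty, and $\wh{\pi\ot\eps}$ does so unless the first is empty. Hence $\wh{\pi\chi}=\chi$, and the first identity follows.

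Since $\chi d_\ot=d\chi$, part (1) gives
\[
\nu dE=\nu\chi+\nu\wh\alpha_\nu-(\pi\chi+\alpha_\nu)d_\ot=D\alpha_\nu,
\]
which is (2). For (3), part (1) gives $\nu_BFE=f\chi+\nu_B\wh\beta_f$ and $fd_AE=f\chi-\beta_fd_\ot$. The left sides are equal.
\end{proof}

For a double cochain $\phi$, put $H\phi=(-1)^{|\phi|}\phi(1\ot e_0)$. Its components are $(H\phi)^m_j=(-1)^{|\phi|}\phi^{m+1}_je_j$. The next lemma does not use the \Ai-relations.

\begin{lem}\label{contract}
Suppose that $1$ is a binary unit for $\nu_A$ and for $\nu_B$, and that $f^1e=g^1e=e$. If $x$ and $\phi$ vanish in tensor degrees $<n$, then
\[
(Dx)E=D(xE)\qquad\text{and}\qquad DH\phi+HD\phi=\phi
\]
in tensor degrees $\leq n$. If $\nu_A,\nu_B,f,g$ are strictly unital, both identities hold in all tensor degrees.
\end{lem}

\begin{proof}
Write $\equiv$ for equality up to terms that contain a defect in addition to $x$ or $\phi$. Nonzero components of $\alpha_{\nu_A}$ and $\alpha_{\nu_B}$ have at least two inputs. Those of $\beta_f$ and $\beta_g$ have at least one input, and they occur beside $x$ or $\phi$. So all omitted terms have tensor degree $>n$, and it suffices to prove both identities with $\equiv$.

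We have $\pi\chi(\wh x\ot G+F\ot\wh x)=x\chi$. By \eqref{eq-xE} and Lemma \ref{defects}(1),
\[
\nu_B\wh xE\equiv\nu_B\wh{xE}+(-1)^{|x|}x\chi,\qquad xd_AE\equiv x\chi-xEd_\ot .
\]
This proves the first identity.

For the second, put $\psi=\wh\phi(1\ot\eta)$. Since $\Delta e_0=(e_0\ot1)\Delta+\eta\ot e_0$, we have
$\wh\phi(1\ot e_0)=\wh{\phi(1\ot e_0)}+\psi\ot Ge_0$. Since $d\ot1$ anticommutes with $1\ot e_0$, it follows that
\[
DH\phi+HD\phi=\phi\bigl(1\ot(de_0+e_0d)\bigr)-(-1)^{|\phi|}\nu_B(\psi\ot Ge_0).
\]
Composing Lemma \ref{defects}(1) with $\eta\ot1$ gives $de_0+e_0d\equiv1-\eta\eps$ and $Ge_0\equiv e_0G$. Therefore
\[
(-1)^{|\phi|}\nu_B(\psi\ot Ge_0)\equiv\nu_BE(\psi\ot G)\equiv\pi\chi(\psi\ot G)=-\phi(1\ot\eta\eps),
\]
and the total is $\phi$.
\end{proof}

Order the pairs $(m,j)$ with $0\leq j\leq m$ lexicographically.

\begin{lem}\label{step}
Let $A,B$ be \Ai-algebras with binary units, and let $f,g$ be morphisms with $f^1e=g^1e=e$. Let $y$ be a cochain such that $D(yE)=0$ and $y^{m+1}e_j=0$ for $(m,j)<(n,i)$. Define a cochain $c$, with components in tensor degrees $n$ and $n+1$, by
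\[
c=(-1)^{|y|+1}(y^{n+1}+y^{n+2})e_i .
\]
Then $\partial c^n=0$, and $(y-Dc)^{m+1}e_j=0$ for $(m,j)\leq(n,i)$.
\end{lem}

\begin{proof}
For any double cochain $\phi$, the component $(D\phi)^m_j$ is $\partial\phi^m_j$ plus terms linear in the $\phi^{m'}_{j'}$ with $m'<m$ and $j'\leq j$. Apply this to $\phi=yE$. We get $\partial\phi^n_i=0$, that is, $\partial c^n=0$. So $Dc$ vanishes in tensor degrees $\leq n$. We also get $\partial\phi^{n+1}_j=0$ for $j<i$.

Put $\rho=cE-H\phi$. It vanishes in tensor degrees $<n-1$. For $m=n-1$ and $m=n$ we have $\rho^m_j=\pm y^{m+2}(e_ie_j-e_je_j)$. This is zero for $j=i$. For $j<i$ it equals $\mp\phi^{m+1}_j(e_{i-1}+e_j)$, which is zero if $m=n-1$ and is a $\partial$-cycle if $m=n$. Hence $(D\rho)^n_j=0$ for $j\leq i$. For these $j$, Lemma \ref{contract} and $D\phi=0$ give
\[
(Dc)^{n+1}e_j=\bigl(D(cE)\bigr)^n_j=(DH\phi)^n_j=\phi^n_j=y^{n+1}e_j.\qedhere
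\]
\end{proof}

\begin{prop}\label{normalize}
Let $A$ and $B$ be \Ai-algebras.
\begin{enumerate}
\item If $1$ is a binary unit for $\nu_A$, then $\nu_A$ is isotopic to a strictly unital structure with unit $1$.
\item Let $A,B$ be strictly unital and $f\colon A\to B$ a morphism. Suppose $h^1\colon\Pi A\to\Pi B$ has degree $1$ and $(f^1-\partial h^1)e=e$. Then $f$ is homotopic to a strictly unital morphism $g$ with $g^1=f^1-\partial h^1$.
\item Let $f,g\colon A\to B$ be strictly unital morphisms of strictly unital algebras. The reduced cochains form quasi-isomorphic subcomplexes of $\CCu(A,B)$ and of $\CC(A,B)$, for the differential $D_{f,g}$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case we apply Lemma \ref{step} to the pairs $(n,i)$ in order. There are $n+1$ steps for each $n$, and they change nothing in tensor degrees $<n$. So the process converges.

(1) Take $y=\nu-\nu^1-\nu^2$. Then $yE=\alpha_\nu$ is a cycle by Lemma \ref{defects}(2), and we may start at $(2,0)$. At the step $(n,i)$, replace $\nu$ by $(\pi+c)\cdot\nu$. By Lemma \ref{move}(1), this changes $y$ to $y-Dc$ in tensor degrees $\leq n+1$ and does not change $\nu^1$ or $\nu^2$. So we can pass to the next pair. The composite of these isotopies makes $\nu$ strictly unital.

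(2) Start with $h=h^1$, and let $g$ be the morphism of Lemma \ref{move}(2). Take $y=g-g^1$ and $D=D_{g,g}$. Then $yE=\beta_g$ is a cycle by Lemma \ref{defects}(3), and we may start at $(1,0)$. At the step $(n,i)$, replace $h$ by $h+c'$, where $c'=c+\nu_B^2(h^1\ot c^n)$. The new morphism $g'$ satisfies
\[
g-g'=D_{f,g'}c'+\nu_B\bigl(F\ot h\ot(G'-G)\bigr)(\Delta\ot1)\Delta .
\]
Since $\partial c^n=0$ and $h^0=0$, induction on tensor degree shows that $g'=g$ in tensor degrees $\leq n$. So the last term vanishes in tensor degree $n+1$. We also have
\[
\partial\bigl(\nu_B^2(h^1\ot c^n)\bigr)=\nu_B^2\bigl((g^1-f^1)\ot c^n\bigr).
\]
By \eqref{eq-low}, it follows that $(g-g')^{n+1}=(D_{g,g}c)^{n+1}$. So we can pass to the next pair.

(3) The reduced cochains form subcomplexes by Lemma \ref{contract}. The two quotient complexes are equal, since cochains of tensor degree $0$ are reduced. If $Dy$ is reduced, then $D(yE)=(Dy)E=0$. Starting at $(0,0)$ and replacing $y$ by $y-Dc$ at each step, we change $y$ by a boundary into a reduced cochain. So the quotient is acyclic.
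\end{proof}

\begin{rem}\label{natural}
The constructions in (1) and (2) involve no choices, and they commute with base change. They leave a strictly unital structure unchanged, with the identity as isotopy. When $h^1=0$, they leave a strictly unital morphism unchanged.
\end{rem}

\section{Strictly unital \Ai-algebras}

In this section we describe the strictly unital structures on an arbitrary pointed module and decide which homotopy units can be made strict. We then treat morphisms, the curved bar construction, and deformations.

\subsection{Characterization of strictly unital structures}

\begin{defn}
Let $(A,1)$ be a pointed module. The element $1$ is \emph{self-split} if $A\to A\ot A$, $a\mapsto1\ot a$, is a split injection of graded modules. A \emph{unital product} is a map $p\colon(\Pi A)^{\ot2}\to\Pi A$ of degree $-1$ with $pe_0=1$ and $pe_1=-1$.
\end{defn}

After desuspension, a unital product is a bilinear multiplication on $A$ with two-sided identity $1$. It need not be associative, or compatible with any differential.

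\begin{lem}\label{selfsplit}
The following are equivalent for a pointed module $(A,1)$.
\begin{enumerate}
\item The element $1$ is self-split.
\item There is a unital product on $(A,1)$.
\item As a pointed module, $(A,1)$ is a retract of a graded associative unital algebra.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (1), and let $m\colon A\ot A\to A$ satisfy $m(1,b)=b$. Its graded opposite $m'$ satisfies $m'(a,1)=a$. Then $m(a,b)+m'(a-m(a,1),b)$ has $1$ as a two-sided identity, which gives (2). Given (2), left multiplication is a pointed map $A\to\End A$, and evaluation at $1$ is a retraction. Given (3), with inclusion $i$ and retraction $r$, the map $a\ot b\mapsto r(i(a)i(b))$ gives (1).
\end{proof}

A split element is self-split. Over a field, $1$ is self-split exactly when $1\neq0$ or $A=0$.

\begin{defn}
A \emph{curved dg-Lie algebra} $(L,\delta,\theta)$ is a graded Lie algebra with a derivation $\delta$ of degree $-1$ and an element $\theta\in L_{-2}$, such that $\delta^2=[\theta,-]$ and $\delta\theta=0$. Our Lie algebras come with the squaring operation $\mu\mapsto\mu\circ\mu$ on odd elements, which stands for $\frac12[\mu,\mu]$. The \emph{Maurer-Cartan elements} are
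\[
\MC(L)=\{\mu\in L_{-1}\mid\theta+\delta\mu+\mu\circ\mu=0\}.
\]
\end{defn}

By Lemma \ref{defects}(1), $f$ is strictly unital exactly when $FE=E(F\ot F)$, and $\nu$ is strictly unital exactly when $dE+Ed_\ot=\chi$. Hence the strictly unital isotopies form a subgroup $\ov\Gamma\subseteq\Gamma$ that acts on strictly unital structures. We call it the \emph{gauge group}. The whole group $\Gamma$ acts on the structures with homotopy unit $1$, since an isotopy fixes $\nu^1$ and changes $\nu^2$ by a $\partial$-boundary.

\begin{thm}\label{main}
Let $(A,1)$ be a pointed module. If $1$ is not self-split, it is not the strict unit of any \Ai-structure. If $1$ is self-split and $p$ is a unital product, then the following hold.
\begin{enumerate}
\item The triple $\mathfrak g_p=(\CC(\ov A,A),[p,-],p\circ p)$ is a curved dg-Lie algebra. The map $\mu\mapsto p+\mu$ is a bijection from $\MC(\mathfrak g_p)$ to the set of strictly unital \Ai-structures on $(A,1)$.
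\item The same map induces a bijection
\[
\MC(\mathfrak g_p)/\ov\Gamma\ \xrightarrow{\ \cong\ }\ \{\text{\Ai-structures on $A$ with homotopy unit }1\}/\Gamma .
\]
\end{enumerate}
\end{thm}

The proof of (2) rests on the next lemma. The task is to extend the two unit homotopies to a bilinear map. Without a splitting they cannot be extended by zero on a complement of $1$, so we extend them using $p$.

\begin{lem}\label{first-step}
Let $p$ be a unital product on $(A,1)$, and let $\nu$ be an \Ai-structure with homotopy unit $1$. There is a map $c\colon(\Pi A)^{\ot2}\to\Pi A$ of degree $0$ such that $\nu^2-\partial c$ is a unital product. It is given by a formula in $p,\nu^1,\nu^2,h_L,h_R$ and $e$, which gives $c=0$ if $h_L=h_R=0$.
\end{lem}

\begin{proof}
Put $q=\nu^2-\partial(h_Lp)$ and $r=h_L+h_R$. Since $h_Lpe_0=h_L$ and $h_Lpe_1=-h_L$, we have
\[
\partial q=0,\qquad qe_0=1,\qquad qe_1=-1+\partial r .
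\]
Next we arrange that $r$ kills $e$. The element $z=re$ has degree $2$. It is a cycle, because $e_1e=-e_0e$ gives
\[
\partial z=(\partial r)e=qe_1e+e=-qe_0e+e=0 .
\]
Thus $r'=r-q(1\ot z)$ satisfies $\partial r'=\partial r$ and $r'e=z-qe_0z=0$. It follows that
\[
p(r'\ot1)e_0=0,\qquad p(r'\ot1)e_1=-pe_1r'=r' .
\]
Set $c=h_Lp+p(r'\ot1)$. Then $(\nu^2-\partial c)e_0=1$ and $(\nu^2-\partial c)e_1=-1+\partial r-\partial r'=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\nu$ is strictly unital, then $\nu^2$ is a unital product, so $1$ is self-split.

(1) If $x$ and $y$ are reduced, then $x\wh yE=0$ by \eqref{eq-xE}. So $\CC(\ov A,A)$ is closed under $\circ$. Since $\alpha_p=0$, Lemma \ref{defects}(2) shows that $p\circ p$ is reduced. Lemma \ref{contract}, with $\nu_A=\nu_B=p$ and $f=g=\pi$, shows that $D=[p,-]$ preserves reduced cochains. Since $\wh{p\circ p}=\wh p^{\,2}$, we have $[p,[p,-]]=[p\circ p,-]$ and $[p,p\circ p]=0$. So $\mathfrak g_p$ is a curved dg-Lie algebra.

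For $\mu\in\CC(A,A)_{-1}$ we have $\alpha_{p+\mu}=\mu E$. So $p+\mu$ is strictly unital exactly when $\mu$ is reduced. It is an \Ai-structure exactly when $p\circ p+[p,\mu]+\mu\circ\mu=0$.

(2) Let $\nu$ have homotopy unit $1$, and take $c$ from Lemma \ref{first-step}. By Lemma \ref{move}(1), the element $1$ is a binary unit for $(\pi+c)\cdot\nu$. By Proposition \ref{normalize}(1), this structure is isotopic to a strictly unital one. So the map is surjective.

Now let $f$ be an isotopy between two strictly unital structures. Proposition \ref{normalize}(2), with $h^1=0$, gives a strictly unital morphism $g$ between them with $g^1=1$. Thus $g\in\ov\Gamma$, and the map is injective.
\end{proof}

\begin{rems}
If $1$ is split, we may take for $p$ the product in which a complement of $k1$ has square zero. Then $p\circ p=0$, and part (1) is \cite[Theorem 4.7]{Bur}. In general, the proof of (1) applies with any strictly unital element in place of $p$. Taking a strictly unital \Ai-structure, if there is one, gives a dg-Lie algebra with no curvature.
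\end{rems}

We now allow the unit to vary.

\begin{cor}\label{classify}
An \Ai-algebra $A$ is isomorphic to a strictly unital one if and only if it has a self-split homotopy unit. The strictly unital algebras isomorphic to $A$, up to strictly unital isomorphism, correspond bijectively to the orbits of $\operatorname{Aut}(A)$ on the self-split homotopy units, where $f$ acts by $f^1$.
\end{cor}

\begin{proof}
Let $f\colon B\to A$ be an isomorphism with $B$ strictly unital. The map $f^1$ is an isomorphism of complexes that preserves $\nu^2$ up to homotopy. So it sends $1$ to a self-split homotopy unit, whose orbit does not depend on $f$. Every orbit arises, by Theorem \ref{main}. Two algebras give the same orbit exactly when there is an isomorphism $g$ between them with $g^1e=e$. By Proposition \ref{normalize}(2), such a $g$ can be made strictly unital without changing $g^1$.
\end{proof}

\begin{ex}\label{ex-curv}
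The curvature cannot be avoided. Let $k=\bZ[3i]$, a subring of $R=\bZ[i]$, and let $\mathbb F_3=k/3R$. Take $A_0=R$ with its element $1$, take $A_2=\mathbb F_3$, and take $A_n=0$ otherwise. The map $t\colon R\to\mathbb F_3$, $a+bi\mapsto a$, is $k$-linear. Multiply in $R$ as usual, and let $R$ act on both sides of $A_2$ through $t$. This is a unital product, so $1$ is self-split.

Suppose there were a strictly unital \Ai-structure on $(A,1)$. Then $\nu^1=0$ by parity, so the binary multiplication $m$ would be associative. For $r,r'\in R$ we have $3r,3r'\in k$, and so $9m(r,r')=m(3r,3r')=9rr'$. Thus $m$ is the usual product on $R$. This makes $\mathbb F_3$ a $\bZ[i]$-module, which is impossible because $-1$ is not a square modulo $3$.

Hence $\MC(\mathfrak g_p)$ is empty. A dg-Lie algebra always has the Maurer-Cartan element $0$, so none can take the place of $\mathfrak g_p$.
\end{ex}

\begin{ex}\label{ex-koszul}
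Let $k=\bZ$, and let $A$ be the ideal $3K(5)$ of $K(5)$, viewed as a nonunital dg-algebra. As a complex it is isomorphic to $K(5)$. So its homotopy units are the integers $3n$ with $3n\equiv1\pmod5$, that is, with $n\equiv2\pmod5$. The element $3n$ is self-split only for $n=\pm1$. Hence $A$ is not isomorphic to a strictly unital \Ai-algebra, although it has a homotopy unit, is free of rank two, and has nonzero homology.

In the $\bZ$-algebra $A[1/2]$, the homotopy unit $6$ is self-split, since $(A[1/2],6)\cong(K(5)[1/2],1)$ as pointed modules. It is not split. By Theorem \ref{main}, an isotopy makes it strict.
\end{ex}

\subsection{Strictly unital morphisms}

\begin{thm}\label{morphisms}
Let $A$ and $B$ be strictly unital \Ai-algebras.
\begin{enumerate}
\item A unital morphism $f\colon A\to B$ is homotopic to a strictly unital morphism if and only if there is a linear map $A_0\to B_0$ that sends $1$ to $1$.
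\item If two strictly unital morphisms are homotopic, then there is a reduced homotopy between them.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The first component of a strictly unital morphism provides such a map. Conversely, such a map extends by zero to a map $\sigma\colon\Pi A\to\Pi B$ of degree $0$ with $\sigma e=e$. Choose $z\in(\Pi B)_2$ with $f^1e-e=\partial z$, and put
\begin{equation}\label{eq-h1}
h^1=\nu_B^2(\sigma\ot z).
\end{equation}
Then $h^1e=\nu_B^2(e\ot z)=z$. So $(f^1-\partial h^1)e=e$, and Proposition \ref{normalize}(2) applies.

(2) If $f-g=Dh$ with $f$ and $g$ strictly unital, then $Dh$ is reduced. By Proposition \ref{normalize}(3), $h$ differs from a reduced cochain by a boundary in $\CC(A,B)$.
\end{proof}

\begin{rems}
The condition in (1) does not involve $f$. So either there is no strictly unital morphism $A\to B$, or every unital morphism is homotopic to one. In particular, unital endomorphisms can always be strictified. The condition holds for all $B$ exactly when the unit of $A$ is split, as one sees from $B=K(1)$ and the unital morphism $f=0$. This accounts for the hypothesis of split units in \cite{COS,Tan,Joy}.
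\end{rems}

\begin{cor}\label{categories}
\begin{enumerate}
\item Let $\mathcal A$ be a small \Ai-category with chosen homotopy units $1_X$. It is isotopic to one in which the $1_X$ are strict units if and only if its underlying graded quiver has a bilinear composition of degree $0$, not necessarily associative, with identities $1_X$. In that case Theorem \ref{main}(1) and (2) hold for this quiver.
\item A unital functor $f\colon\mathcal A\to\mathcal B$ of strictly unital \Ai-categories is homotopic to a strictly unital one if and only if, for every object $X$, some linear map $\mathcal A(X,X)_0\to\mathcal B(fX,fX)_0$ sends $1_X$ to $1_{fX}$.
\end{enumerate}
\end{cor}

\begin{proof}
Graded quivers on a set $S$ form a monoidal category, with $(V\ot W)(X,Z)=\bigoplus_YV(X,Y)\ot W(Y,Z)$. An \Ai-category with object set $S$ is an \Ai-algebra in it. A functor $f$ is a morphism to the algebra $(X,Y)\mapsto\mathcal B(fX,fY)$, and the elements $[1_X]$ form a map $e$ out of the unit object.

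Sections \ref{sect-nonunital} and \ref{sect-norm}, Lemma \ref{first-step}, and the proofs of Theorems \ref{main} and \ref{morphisms} use only sums, composites and tensor products of maps. They never interchange tensor factors, so they apply in this category. Factors are interchanged only in Lemma \ref{selfsplit}, which is not needed because a unital product is given.
\end{proof}

\subsection{Curved bar construction}

A \emph{curved dg-coalgebra} $(C,d,\xi)$ is a graded coalgebra with a coderivation $d$ of degree $-1$ and a map $\xi\colon C\to k$ of degree $-2$, such that $d^2=(\xi\ot1-1\ot\xi)\Delta$ and $\xi d=0$. Suppose $A$ is strictly unital and a splitting $A=k\oplus\ov A$ is given. Write the restriction of $\nu$ to $T_{\ov A}$ as $\ov\mu-e\xi$, where $\ov\mu$ takes values in $\Pi\ov A$. Then $\BAR\ov A=(T_{\ov A},\wh{\ov\mu},\xi)$ is a curved dg-coalgebra \cite[Corollary 4.11]{Bur}.

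Without a splitting, $T_{\ov A}$ is too small: for $A=k/I$ it equals $k$, whatever $I$ is. So we keep $e$ and make it a boundary. This device is known from the theory of homotopy units and from curved Koszul duality for operads; see \cite{LM,HM,LG}.

\begin{defn}
Let $(A,1)$ be a pointed module and $\nu\in\CC(A,A)_{-1}$. Let $C$ be the counital tensor coalgebra on $\Pi A\oplus ku$, where $|u|=2$, and let $\xi\colon C\to k$ be the coefficient of the word $u$. Let $d$ be the coderivation such that $\pi d$ equals $\nu$ on words without $u$, sends $u$ to $e$, and vanishes on all other words. Set $\BAR^+A=(C,d,\xi)$.
\end{defn}

\begin{prop}
The triple $\BAR^+A$ is a curved dg-coalgebra if and only if $\nu$ is a strictly unital \Ai-structure. In that case $\BAR^+A=\BAR\ov{A\times K(1)}$, where the unit of $A\times K(1)$ is split by the projection to $K(1)_0$.
\end{prop}

\begin{proof}
We always have $\xi d=0$. The maps $d^2$ and $(\xi\ot1-1\ot\xi)\Delta$ are coderivations, so we compare them after applying $\pi$. On words without $u$, the resulting equation is $\nu\circ\nu=0$. On words with one $u$, it is $\nu E=\pi\chi$. On all other words both sides vanish.

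For the last claim, the kernel of the splitting is $A\oplus k\tau$. Put $u=[\tau]$. Then $\nu^1u=[(1,0)]-[(1,1)]$, and the higher operations vanish on words in $\Pi A\oplus ku$ that contain $u$.
\end{proof}

\subsection{Strictly unital deformation theory}

Let $l=k\oplus I$ be an augmented commutative $k$-algebra with $I$ nilpotent. A \emph{deformation} of $(A,\nu_0)$ is an $l$-linear \Ai-structure on $A\ot l$ that reduces to $\nu_0$ modulo $I$. An \emph{equivalence} of deformations is an $l$-linear morphism that reduces to the identity. Strict unitality refers to the element $1\ot1$.

\begin{cor}\label{deform}
Let $(A,1,\nu_0)$ be a strictly unital \Ai-algebra. Every deformation is equivalent to a strictly unital one. If two strictly unital deformations are equivalent, then there is a strictly unital equivalence between them.
\end{cor}

\begin{proof}
We work over $l$, put $V=\Pi(A\ot l)$, and write $\equiv$ for congruence modulo $I$. Let $\nu$ be a deformation. For $v\in V_1$ with $v\equiv e$, put $L_v=\nu^2(v\ot1)$ and $R_v=-\nu^2(1\ot v)$. Both maps are $\equiv1$, and hence invertible. If $\partial v\in I^mV$, then
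\[
\partial(2v-L_vv)=(2-L_v-R_v)\partial v\in I^{m+1}V .
\]
Starting with $v=e$ and iterating, we obtain a cycle $v\equiv e$. Then $w=L_v^{-1}v$ is a cycle with $w\equiv e$ and $\nu^2(v\ot w)=v$.

Compose the relation $\partial\nu^3+\nu^2\circ\nu^2=0$ with $v\ot w\ot1$ and with $1\ot v\ot w$. This gives
\[
L_vL_w-L_v=\partial\bigl(\nu^3(v\ot w\ot1)\bigr),\qquad
R_v-R_wR_v=\partial\bigl(\nu^3(1\ot v\ot w)\bigr).
\]
So $w$ is a homotopy unit, with $h_L=L_v^{-1}\nu^3(v\ot w\ot1)$ and $h_R=\nu^3(1\ot v\ot w)R_v^{-1}$. Both homotopies are $\equiv0$.

Let $p$ be the $l$-linear extension of $\nu_0^2$. The automorphism $p(w\ot1)$ of $V$ is $\equiv1$ and sends $e$ to $w$. After transporting $\nu$ along its inverse, we may assume $w=e$. Lemma \ref{first-step} and Proposition \ref{normalize}(1) now give an isotopy to a strictly unital structure. It reduces to the identity, by the last assertion of Lemma \ref{first-step} and Remark \ref{natural}.

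Next let $f$ be an equivalence between strictly unital deformations. Put $v=f^1e$, and form $L_v$ in the target. The morphism equation, evaluated on $e\ot e$, gives
\[
\partial\bigl(f^2(e\ot e)\bigr)=v-L_vv=L_v(e-v).
\]
So $f^1e-e=\partial z$, where $z=-L_v^{-1}f^2(e\ot e)\equiv0$. Take $\sigma=1$ in \eqref{eq-h1}, so that $h^1\equiv0$. The strictly unital morphism given by Proposition \ref{normalize}(2) reduces to the identity, by Remark \ref{natural}.
\end{proof}

\begin{rems}
The inclusion $\CC(\ov A,A)\subseteq\CC(A,A)$, with differential $[\nu_0,-]$, is a morphism of dg-Lie algebras, and it is a quasi-isomorphism by Proposition \ref{normalize}(3). This corrects the last remark of \cite[\S4]{Bur}. The two deformation functors considered there differ only before one passes to equivalence classes.
\end{rems}

\section{Representations of \Ai-algebras}

In this section we strictify representations and prove Koszul duality for the curved bar construction.

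\subsection{Representations of nonunital \Ai-algebras}

A \emph{representation} of an \Ai-algebra $A$ is a graded module $M$ with a map $\lambda\colon T_A\ot M\to M$ of degree $-1$ such that
\[
\wh\lambda=d\ot1+(1\ot\lambda)(\Delta\ot1)
\]
has square zero. Equivalently, it is a complex $M$, with differential $\lambda(\eta\ot1)$, together with a morphism $f\colon A\to\End M$. Here $s^{-1}f$ is adjoint to the remaining components of $\lambda$.

The comodule maps $T_A\ot M\to T_A\ot N$ form a complex $\Hom_A(M,N)$, with underlying module $\Hom(T_A\ot M,N)$. The \emph{linear part} of such a map is its component $M\to N$. These complexes define a triangulated homotopy category $\Ho(A)$. For two representations $f,g$ on the same complex $M$, adjunction gives an isomorphism of complexes
\[
\bigl(\CCu(A,\End M),D_{f,g}\bigr)\cong\Pi\Hom_A\bigl((M,g),(M,f)\bigr).
\]

\begin{lem}\label{whitehead}
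\begin{enumerate}
\item A morphism of representations is invertible in $\Ho(A)$ if and only if its linear part is a homotopy equivalence of complexes.
\item Let $q=q^1\colon A'\to A$ be a morphism with no higher components. If $q$ is a homotopy equivalence of complexes, then restriction $q^*\colon\Ho(A)\to\Ho(A')$ is fully faithful.
\end{enumerate}
\end{lem}

\begin{proof}
The complex $\Hom_A(M,N)$ is complete for the filtration by tensor degree, and its subquotients are the complexes $\Hom((\Pi A)^{\ot n}\ot M,N)$. A filtered map that is a quasi-isomorphism on subquotients is therefore a quasi-isomorphism. This gives (2). With Yoneda's lemma it gives the ``if'' part of (1). The converse follows by taking linear parts.
\end{proof}

\subsection{Representations of strictly unital \Ai-algebras}

Now let $A$ be strictly unital. A representation is \emph{unital}, or \emph{strictly unital}, if the morphism $A\to\End M$ is. Let $\Ho^{\mathrm u}(A)\subseteq\Ho(A)$ be the full subcategory of unital representations. Let $\Ho^{\mathrm{su}}(A)$ be the homotopy category of strictly unital representations, formed with the reduced complexes $\Hom(T_{\ov A}\ot M,N)$.

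\begin{thm}\label{modules}
Let $A$ be a strictly unital \Ai-algebra.
\begin{enumerate}
\item A unital representation $M$ is isomorphic to a strictly unital one if and only if $M\to A\ot M$, $m\mapsto1\ot m$, is a split injection of graded modules.
\item The functor $\Ho^{\mathrm{su}}(A)\to\Ho^{\mathrm u}(A)$ is an equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The binary action of a strictly unital representation is a retraction of $m\mapsto1\ot m$. Conversely, a retraction is a linear map $A\to\End M$ that sends $1$ to $1$. Theorem \ref{morphisms} then gives a homotopy $h$ from $f\colon A\to\End M$ to a strictly unital $g$. We have
\[
D_{f,g}(e\eps)=\pi\chi(F\ot G)\Delta=g-f ,
\]
so $e\eps+h$ is a cycle. It defines a morphism of representations whose linear part is the identity, and this is an isomorphism.

(2) The inclusion of the reduced complex in $\Hom_A(M,N)$ is a direct summand of the corresponding inclusion for $\Hom_A(M\oplus N,M\oplus N)$. So the functor is fully faithful, by Proposition \ref{normalize}(3).

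For essential surjectivity we use the bar resolution. Let $(N,\lambda)$ be unital, and consider the complex $X=(T_A\ot N,\wh\lambda)$. By Lemma \ref{defects}(1),
\[
\wh\lambda(e_0\ot1)+(e_0\ot1)\wh\lambda=(1-\eta\eps)\ot1+\eta\ot\lambda(e_0\ot1).
\]
This null-homotopic map preserves the subcomplex $N=k\ot N$, which is a graded direct summand. On $N$ it is the action of $1$, which is homotopic to the identity, and on $X/N$ it is the identity. So it is a homotopy equivalence, and $X$ is contractible.

We make $X$ a representation as follows. Form the complex $T_{A'}\ot N'$ for $A'=A[t]/(t^2)$ and $N'=N[t]/(t^2)$, where $|t|=0$ and tensor products are over $k$. Its part of degree one in $t$ consists of words with one marked entry. Cutting just before the mark identifies this part with $T_A\ot X$, and its differential defines a representation on the complex $X$.

Here $N$ is a subrepresentation. On the quotient $Q=\Pi A\ot T_A\ot N$, a nonempty word $a$ acts by
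\[
a\ot(v\ot b\ot n)\longmapsto\sum\nu(a\ot v\ot b')\ot b''\ot n,\qquad\Delta b=\sum b'\ot b''.
\]
So $Q$ is strictly unital. The sequence $N\to X\to Q$ is split as graded modules and gives a triangle in $\Ho(A)$. By Lemma \ref{whitehead}(1), $X\cong0$. Hence $N$ is isomorphic in $\Ho(A)$ to the strictly unital representation $Q\ot\Pi^{-1}k$.
\end{proof}

\subsection{Comodules}

\begin{defn}
A \emph{curved dg-comodule} over $(C,d,\xi)$ is a counital graded comodule $P$ with a coderivation $d_P$ over $d$, such that $d_P^2=(\xi\ot1)\Delta_P$. It is \emph{cofree} if it is isomorphic to some $C\ot M$ as a graded comodule.

In the homotopy category of curved dg-comodules, consider the totalizations of short exact sequences that split as graded $k$-modules. The \emph{coacyclic} objects form the smallest triangulated subcategory that contains these and is closed under direct sums. The quotient by the coacyclic objects is the \emph{relative coderived category} $\mathsf D^{\mathrm{co}}(C/k)$.
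\end{defn}

If $k$ is a field, this is the coderived category of \cite{Pos}, and $\Ho^{\mathrm{su}}(A)$ is the derived category of $A$. The following is then Positselski's theorem.

\begin{thm}\label{koszul}
Let $A$ be a strictly unital \Ai-algebra over a commutative ring $k$, and let $C=\BAR^+A$. There are equivalences
\[
\Ho^{\mathrm{su}}(A)\xrightarrow{\ C\ot-\ }
\Ho(\text{cofree curved dg-comodules})\longrightarrow\mathsf D^{\mathrm{co}}(C/k).
\]
A morphism of representations becomes invertible in these categories exactly when its linear part is a homotopy equivalence of complexes. If the unit is split, the same holds for $C=\BAR\ov A$.
\end{thm}

We need one more lemma, which adapts an argument of \cite{Pos} to the relative setting.

\begin{lem}\label{resolve}
Let $(C,d,\xi)$ be a curved dg-coalgebra, where $C$ is the counital tensor coalgebra on a graded module $U$. Every curved dg-comodule $P$ fits in an exact sequence $0\to P\to J\to J'\to0$ of curved dg-comodules, split as graded $k$-modules, with $J$ and $J'$ cofree.
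\end{lem}

\begin{proof}
Put $M=P\oplus\Pi P$. Extend $s$ and $s^{-1}$ by zero to endomorphisms of $M$, so that both have square zero and $ss^{-1}+s^{-1}s=1$. Let $J=C\ot M$, with coderivation $\wh\lambda$ for $\lambda=\eps\ot s^{-1}+\xi\ot s$. Then $\lambda\wh\lambda=\xi\ot1$. The maps $\wh\lambda^2$ and $(\xi\ot1)\Delta_J$ are thus coderivations over $d^2$ with the same projection to $M$. So they agree, and $J$ is a curved dg-comodule.

Let $g=1+sd_P\colon P\to M$. The comodule map $(1\ot g)\Delta_P\colon P\to J$ is split injective over $k$. It commutes with the differentials, since
\[
\lambda(1\ot g)\Delta_P=d_P+s(\xi\ot1)\Delta_P=gd_P .
\]
As $M=g(P)\oplus\Pi P$, its cokernel $J'$ is isomorphic, as a graded comodule, to the sum of $C\ot\Pi P$ and $(C\ot P)/\Delta_P(P)$. It remains to see that the second summand is cofree.

Put $S=1\ot(\pi\ot1)\Delta_P\colon C\ot P\to C\ot U\ot P$, and view the target inside $C\ot P$. Coassociativity gives $\Delta_P=\sum_{n\geq0}S^n(\eta\ot1)$, and this sum is finite on each element. So $S$ is locally nilpotent, and $1-S$ is a linear automorphism of $C\ot P$ that carries $\Delta_P(P)$ onto $k\ot P$. Hence
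\[
(1\ot\pi)\Delta\ot1-S\colon C\ot P\longrightarrow C\ot U\ot P
\]
is surjective with kernel $\Delta_P(P)$. It is a comodule map with cofree target.
\end{proof}

\begin{proof}[Proof of Theorem \ref{koszul}]
Suppose first that the unit is split and $C=\BAR\ov A$. By \cite[Theorem 5.15]{Bur}, restricting $\lambda$ to $T_{\ov A}\ot M$ is a bijection from strictly unital representations on $M$ to curved dg-comodule structures on $C\ot M$. On both sides the morphism complexes have underlying module $\Hom(T_{\ov A}\ot M,N)$. Their differentials agree, because a reduced map kills the terms coming from the summand $e\xi$ of $\nu$. So the first functor is an equivalence.

In general, put $A'=A\times K(1)$, so that $\BAR^+A=\BAR\ov{A'}$. The first functor is restriction along the projection $q\colon A'\to A$, followed by the equivalence just obtained for $A'$. Let $j\colon A\to A'$ be the inclusion. Both $q$ and $j$ are unital, and both are homotopy equivalences of complexes, since $K(1)$ is contractible. By Lemma \ref{whitehead}(2), the functor $j^*\colon\Ho^{\mathrm u}(A')\to\Ho^{\mathrm u}(A)$ is fully faithful. Since $j^*q^*=1$, both $j^*$ and $q^*$ are equivalences. By Theorem \ref{modules}(2), so is $q^*\colon\Ho^{\mathrm{su}}(A)\to\Ho^{\mathrm{su}}(A')$.

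For a cofree curved dg-comodule $J=C\ot M$, the functor $\Hom_C(-,J)=\Hom(-,M)$ is exact on $k$-split sequences and takes direct sums to products. So in the homotopy category there are no nonzero maps from a coacyclic object to $J$. It follows that the second functor is fully faithful. By Lemma \ref{resolve}, every $P$ is isomorphic in $\mathsf D^{\mathrm{co}}(C/k)$ to a shift of the cone of $J\to J'$, and this cone is cofree. So the second functor is essentially surjective.

The statement on invertible morphisms follows from Lemma \ref{whitehead}(1) and Theorem \ref{modules}(2).
\end{proof}

\end{document}
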